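\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\paragraph*{Proof}}{\par}
\newcommand\qed{\hfill$\square$}

\newcommand\gal{{\mathrm{Gal}}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\gp{{\mathfrak p}}
\newcommand\gd{{\mathfrak d}}

\title{Galois-Stable Cycles of Integral Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c$ be an integer and $n\ge5$ a prime. We show that $z^2+c$ has a cycle of length~$n$ stable under $\gal(\bar\Q/\Q)$ if and only if $c=-2$ and $2n+1$ is prime, and we determine the integral points of the dynatomic curve $Y_0(n)$. We also obtain the conclusion $c=-2$ for all odd $n>4050$ outside an explicit sparse set. For these parameters and periods, this answers a question of Flynn, Poonen and Schaefer.
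\medskip

\noindent
2020 Mathematics Subject Classification: 37P35 (primary), 11G30, 11R18 (secondary).
\end{abstract}

\section{Introduction}

Put $f(z)=z^2+c$ and write $f^k$ for the $k$-th iterate of~$f$. The factorization $f^n(z)-z=\prod_{d\mid n}\Phi_d(z,c)$ defines the dynatomic polynomials $\Phi_n\in\Z[z,c]$. The affine curve $Y_1(n)$ with equation $\Phi_n=0$ has the automorphism $(z,c)\mapsto(f(z),c)$ of order~$n$, and the quotient curve is denoted by $Y_0(n)$. We write $Y_0(n)(\Z)$ for the set of its rational points with $c\in\Z$. When $c\in\Z$ the polynomial $f^n(z)-z$ is separable, because it is so modulo~$2$. An element of $Y_0(n)(\Z)$ is therefore an integer~$c$ together with a cycle of~$f$ of exact length~$n$ which is \textsl{Galois-stable}, that is, preserved as a set by $\gal(\bar\Q/\Q)$.

If $\zeta_p$ is a primitive $p$-th root of unity, with $p$ an odd prime, then $z^2-2$ permutes the conjugates of $\zeta_p+\zeta_p^{-1}$. Our main result says that, in prime level at least~$5$, every integral point arises in this way.

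\begin{theorem}
\label{tprime}
Let $n\ge5$ be a prime. If $2n+1$ is composite, then $Y_0(n)(\Z)$ is empty. If $p=2n+1$ is prime, then $Y_0(n)(\Z)$ has exactly one element, given by $c=-2$ and the conjugates of $\zeta_p+\zeta_p^{-1}$.
\end{theorem}

The proof is given in Section~\ref{sprime} and uses the tools developed in Sections~\ref{sunits}--\ref{scong}. The restriction $n\ge5$ is necessary: for $c=-t^2-t-2$ with $t\in\Z$, the two $3$-cycles have traces $t$ and $-1-t$, so both are Galois-stable.

The curves $Y_0(n)$ are the dynamical counterparts of the classical modular curves with the same name, whose rational points in prime level were found by Mazur~\cite{Ma78}. Flynn, Poonen and Schaefer observed that, unlike the classical curves, they have rational points for infinitely many~$n$, coming from $z^2$ and $z^2-2$. They asked the following~\cite[Section~2]{FPS97}:

\begin{quotation}{\sl
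\noindent
if $n$ is large enough and $z^2+c$, with $c\in\Q$, has a Galois-stable $n$-cycle, must $c$ be $0$ or~$-2$?}
\end{quotation}

Theorem~\ref{tprime} gives an affirmative answer for integral~$c$ and prime~$n$. The argument reaches most odd periods as well. Call an odd integer \textsl{exceptional} if it has the form $p^r(p-1)/2$ with $p$ an odd prime and $r\ge1$. The exceptional integers are $3,9,21,27,55,81,147,\ldots$, and there are $O(X^{1/2})$ of them up to~$X$.

\begin{theorem}
\label{todd}
Let $n\ge5$ be odd and not exceptional, let $c\in\Z$, and assume that $z^2+c$ has a Galois-stable $n$-cycle. Then $p=2n+1$ is prime. If moreover $n>4050$, then $c=-2$ and the cycle consists of the conjugates of $\zeta_p+\zeta_p^{-1}$.
\end{theorem}

Earlier results on the question fix either~$c$ or~$n$. A Galois-stable cycle generates an abelian field, so a theorem of Dvornicich and Zannier~\cite{DZ07} bounds~$n$ for each fixed rational $c\ne0,-2$. For $n=5$ the only rational parameters are $-2$, $-16/9$ and $-64/9$, see~\cite{FPS97}. Stoll~\cite{St08} found the rational points of $Y_0(6)$, assuming the Birch and Swinnerton-Dyer conjecture and the standard analytic properties of the relevant $L$-function. Both computations use the Mordell--Weil group of the Jacobian, and the genus of $Y_0(7)$ is already~$16$. We know of no earlier determination of $Y_0(n)(\Z)$ for infinitely many~$n$.

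Our proof makes no use of Jacobians. Products of the dynamical units of Narkiewicz~\cite{Na89} and Morton--Silverman~\cite{MS95} give functions on $Y_0(n)$ which take the values~$\pm1$ at integral points. We compare these values with a local expansion, uniformly in the level. Bilu and Parent~\cite{BP11} make a comparison of this kind for a modular unit, near a cusp at the archimedean place. Here the place is a prime~$p$ modulo which the whole cycle collapses to a fixed point. Reducing our functions modulo~$p$ forces $p=2n+1$. For prime~$n$ this step is essentially due to Gras~\cite{Gr86}, who used the same congruence to study power integral bases in cyclic fields. The new step is to work modulo~$p^2$ and show that one of the functions is injective on the residue disc of the point. The Frobenius element at~$2$ places the cycle of $z^2-2$ in the same disc, so the two points coincide, as in Skolem's $p$-adic method.

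We do not settle the whole question. When $c$ has a denominator, our functions are no longer confined to~$\pm1$. For even~$n$ the sign argument that produces the prime~$p$ fails, and $c=-4$ does have a Galois-stable $6$-cycle~\cite{St08}. For exceptional~$n$ the prime~$p$ may divide~$n$, and the local analysis of Section~\ref{sdisc} does not apply.

\paragraph{Convention}
From now on $n\ge5$ is odd, and indices are read in $\Z/n\Z$. An \textsl{integral cycle} is an element of $Y_0(n)(\Z)$. We write its points as $x_k=f^k(x_0)$.

\section{Dynamical Units}
\label{sunits}

Fix an integral cycle. Its points are algebraic integers, and they all lie in $F=\Q(x_0)$, which is a Galois extension of~$\Q$. An automorphism of~$F$ commutes with~$f$, so it acts on the cycle by a shift $x_k\mapsto x_{k+a}$. In this way we view $\gal(F/\Q)$ as a subgroup of $\Z/n\Z$.

For a prime~$p$, let $m_p$ be the exact period of $x_0$ modulo a prime $\gp$ of~$F$ above~$p$. It divides~$n$. It does not depend on~$\gp$, since the Galois group is transitive on the primes above~$p$ and preserves the cycle. If the shift by~$a$ lies in the inertia group $I_p$, then $x_a\equiv x_0\bmod\gp$. Hence
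\begin{equation}
\label{einertia}
I_p\subset m_p\Z/n\Z.
\end{equation}

\begin{lemma}
\label{ltwo}
We have $m_2=n$. The prime $2$ is unramified in~$F$, and its Frobenius element is the shift $\sigma:x_k\mapsto x_{k+1}$. In particular, $\gal(F/\Q)=\Z/n\Z$.
\end{lemma}

\begin{proof}
The derivative of the monic polynomial $f^n(z)-z$ is congruent to~$1$ modulo~$2$. Hence the $x_k$ are distinct modulo a prime $\gp\mid2$. Thus $m_2=n$, and $I_2$ is trivial by~(\ref{einertia}). Write the Frobenius element as the shift by $1+b$. Then
$$
x_{k+1+b}\equiv x_k^2=x_{k+1}-c\mod\gp
$$
for every~$k$. Applying this twice gives $x_{2b}\equiv x_0-2c\equiv x_0$. So $2b=0$ in $\Z/n\Z$, and $b=0$ because $n$ is odd.\qed
\end{proof}

\bigskip

For $i\ne0$ put
$$
\delta_{k,i}=x_{k+i}-x_k,\qquad N_i=\prod_{k\in\Z/n\Z}\delta_{k,i}.
$$
The product $N_i$ is invariant under shifts, so it is a non-zero rational integer. Since $n$ is odd,
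\begin{equation}
\label{eodd}
N_{-i}=-N_i.
\end{equation}
We shall also use the identities
\begin{equation}
\label{edelta}
\delta_{k+1,i}=(x_{k+i}+x_k)\,\delta_{k,i},\qquad x_{k+ji}-x_k=\sum_{t=0}^{j-1}\delta_{k+ti,i}\quad(j\ge1).
\end{equation}
The first assertion of the next lemma is the usual construction of dynamical units~\cite{Na89,MS95}.

\begin{lemma}
\label{lunits}
Let $i,i'\ne0$ satisfy $\gcd(i,n)=\gcd(i',n)$. Then $N_{i'}=\pm N_i$. If, in addition, there is an odd prime~$q$ such that $i\equiv i'\not\equiv0\bmod m_q$, then $N_{i'}=N_i$.
\end{lemma}

\begin{proof}
By the first identity in~(\ref{edelta}), $\delta_{k,i}$ divides $\delta_{k+1,i}$. Going round the cycle, we see that all the $\delta_{k,i}$ generate the same ideal~$\gd_i$. By the second identity, $\gd_i$ divides $\gd_{ji}$ whenever $ji\ne0$. Each of $i$, $i'$ is a multiple of the other in $\Z/n\Z$, so $\gd_i=\gd_{i'}$. Hence the rational number $N_{i'}/N_i$ is a unit, and equals~$\pm1$.

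Under the additional hypothesis, $\delta_{k,i}$ and $\delta_{k,i'}$ are congruent and non-zero modulo a prime above~$q$. Thus $N_{i'}\equiv N_i\not\equiv0\bmod q$, which fixes the sign.\qed
\end{proof}

\begin{proposition}
\label{pcollapse}
There is a prime $p$ with $m_p=1$.
\end{proposition}

\begin{proof}
Assume that there is none. Let $\ell$ be a prime divisor of~$n$. The subfield of~$F$ of degree~$\ell$ is ramified at some prime~$q$, which is odd by Lemma~\ref{ltwo}. Then $I_q\not\subset\ell\Z/n\Z$, and~(\ref{einertia}) gives $\ell\nmid m_q$. By assumption $m_q>1$. Lemma~\ref{lunits} now shows that $N_i=N_{i'}$ whenever $i,i'\in(\Z/n\Z)^\times$ are congruent modulo the prime-to-$\ell$ part of~$n$.

This holds for every $\ell\mid n$. By the Chinese remainder theorem we can pass from $1$ to $-1$ in $(\Z/n\Z)^\times$ by changing one primary component at a time. Therefore $N_1=N_{-1}$, contrary to~(\ref{eodd}).\qed
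\end{proof}

\bigskip

Let $m_p=1$; such a prime is odd by Lemma~\ref{ltwo}. All the $x_k$ have the same residue~$a$ modulo~$\gp$. This residue is fixed by the decomposition group, so it lies in~$\F_p$. Since $x_k\equiv a\bmod\gp$ for every~$k$, the same congruences hold at all the conjugates of~$\gp$. We call $\mu=2a\in\F_p$ the \textsl{multiplier} of the cycle at~$p$.

\begin{proposition}
\label{ptame}
If $m_p=1$ and $n$ is not exceptional, then $\mu$ has order~$n$ in $\F_p^\times$.
\end{proposition}

\begin{proof}
By~(\ref{edelta}) we have $\delta_{k+1,i}/\delta_{k,i}\equiv\mu\bmod\gp$. Taking the product over~$k$ gives $\mu^n=1$. Let $e$ be the order of~$\mu$, and suppose that $e<n$. Choose a prime $\ell\mid n/e$ and put $h=n/\ell$. Then $\mu^h=1$, so~(\ref{edelta}) yields
\begin{equation}
\label{ewild}
(x_{k+jh}-x_k)/\delta_{k,h}\equiv j\mod\gp\qquad(j\ge1).
\end{equation}
For $j=\ell$ the left-hand side vanishes, whence $\ell=p$. Thus $n=ep^r$ with $r\ge1$. (This much is a standard fact about reduction of cycles, see~\cite{MS94}.)

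Now take $1\le j<p$ and multiply~(\ref{ewild}) over~$k$. We obtain $N_{jh}/N_h\equiv j^n\equiv j^e\bmod p$, and the left-hand side is $\pm1$ by Lemma~\ref{lunits}. Hence $p-1$ divides~$2e$. As $e$ is an odd divisor of $p-1$, we get $e=(p-1)/2$. So $n$ is exceptional, a contradiction.\qed
\end{proof}

\section{A Residue Disc}
\label{sdisc}

In this section $p$ is a prime congruent to~$1$ modulo~$n$, and $\xi\in\Z_p$ is a primitive $n$-th root of unity. We fix an embedding of $\bar\Q$ in $\bar\Q_p$ and normalize the valuation by $v(p)=1$. An integral cycle is \textsl{of type} $(p,\xi)$ if $m_p=1$ and its multiplier at~$p$ is the residue of~$\xi$. We show that all cycles of a given type lie on one formal disc.

\begin{proposition}
\label{pdisc}
There are power series $C$ and $W_i$ (for $i\ne0$) in $\Z_p[[s]]$, depending only on $n$, $p$ and~$\xi$, such that
\begin{equation}
\label{ewzero}
W_i(0)=(1+\xi^i)^n
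\end{equation}
and the following holds. For every integral cycle of type $(p,\xi)$ there is $s_0\in\bar\Q_p$ with
\begin{equation}
\label{eparam}
v(s_0)=v(N_1)\ge1,\qquad c=C(s_0),\qquad W_i(s_0)=\pm1\quad\text{for all }i\ne0.
\end{equation}
Moreover, $f$ has a fixed point $\alpha\in\Z_p$ with $v(x_0-\alpha)=v(N_1)/n$.
\end{proposition}

\begin{proof}
We first construct the series. Put
$$
g_\lambda(w)=\lambda w+w^2,\qquad H(w,\lambda)=\frac{g_\lambda^n(w)-w}{w}\in\Z[w,\lambda].
$$
Then $H(0,\lambda)=\lambda^n-1$, and the residue of~$\xi$ is a simple root of this polynomial modulo~$p$. By Hensel's lemma in $A=\Z_p[[w]]$, there is $\Lambda\in A$ with $\Lambda(0)=\xi$ and $H(w,\Lambda(w))=0$. Simplicity of the root also gives the following uniqueness property. Let $R$ be either $A$ or the ring of integers of a finite extension of~$\Q_p$, and let $b$ lie in its maximal ideal. Then $\Lambda(b)$ is the only root of $H(b,\cdot)$ in~$R$ with the same residue as~$\xi$.

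Define $\gamma(w)=g_{\Lambda(w)}(w)=\xi w+\cdots$. Since $w$ is fixed by $g_\Lambda^n$, so is its image $\gamma(w)$, which is non-zero. Hence $H(\gamma(w),\Lambda(w))=0$, and uniqueness gives $\Lambda\circ\gamma=\Lambda$. It follows by induction that the iterates of~$\gamma$ are
\begin{equation}
\label{egamma}
\gamma^k(w)=g_{\Lambda(w)}^k(w).
\end{equation}
In particular $\gamma^n(w)=w$. The series
$$
y=\frac1n\sum_{k=0}^{n-1}\xi^{-k}\gamma^k(w)=w+\cdots
$$
belongs to~$A$ and satisfies $y\circ\gamma=\xi y$. Thus $A=\Z_p[[y]]$, and the subring invariant under substitution of~$\gamma$ is $\Z_p[[s]]$, where $s=y^n$.

The series $\Lambda/2-\Lambda^2/4$ is invariant; we write it as $C(s)$. For $i\ne0$ the product $\prod_k(\gamma^{k+i}(w)-\gamma^k(w))$ is invariant too. Its leading term is $(\xi^i-1)^nw^n$, because $\prod_k\xi^k=1$ for odd~$n$. Therefore
\begin{equation}
\label{evi}
\prod_{k\in\Z/n\Z}\bigl(\gamma^{k+i}(w)-\gamma^k(w)\bigr)=sV_i(s),\qquad V_i\in\Z_p[[s]],\quad V_i(0)=(\xi^i-1)^n.
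\end{equation}
Each $V_i$ is invertible in $\Z_p[[s]]$. We put $W_i=V_{2i}/V_i$, and~(\ref{ewzero}) follows.

Now consider an integral cycle of type $(p,\xi)$, with common residue $a\in\F_p$. This residue is a root of $z^2-z+c$, and it is a simple root because $2a\ne1$. It lifts to a fixed point $\alpha\in\Z_p$ of~$f$. With $\lambda=2\alpha$ we have
$$
f(\alpha+w)=\alpha+g_\lambda(w),\qquad c=\lambda/2-\lambda^2/4,\qquad \lambda\equiv\xi\bmod p.
$$
The element $w_0=x_0-\alpha$ is non-zero, has positive valuation, and is fixed by $g_\lambda^n$. So $H(w_0,\lambda)=0$, and uniqueness gives $\lambda=\Lambda(w_0)$. By~(\ref{egamma}) we then have $\gamma^k(w_0)=x_k-\alpha$.

Set $s_0=y(w_0)^n$. Then $c=C(s_0)$, and~(\ref{evi}) specializes to
\begin{equation}
\label{eni}
N_i=s_0V_i(s_0).
\end{equation}
Hence $v(N_1)=v(s_0)=nv(w_0)$, and this number is a positive integer. Finally, $W_i(s_0)=N_{2i}/N_i=\pm1$ by Lemma~\ref{lunits}.\qed
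\end{proof}

\section{A Congruence}
\label{scong}

The next proposition will be used twice: modulo~$p$ to identify the prime, and modulo~$p^2$ to show that a derivative is a unit. For prime~$n$ and $\kappa=1$, compare Gras~\cite{Gr86}.

\begin{proposition}
\label{pcong}
Let $p\equiv1\bmod n$ be a prime, $\xi\in\Z_p$ a primitive $n$-th root of unity, and $\kappa$ a positive integer. If
\begin{equation}
\label{econg}
(1+\xi^i)^{2n}\equiv1\mod p^\kappa\qquad\text{for all }i\ne0,
\end{equation}
then $p=2n+1$ and $\kappa=1$.
\end{proposition}

We first dispose of a factor that will appear in the computation.

\begin{lemma}
\label{lq}
The integer $Q=2n^2+5n-27$ has no prime divisor $p\equiv1\bmod n$.
\end{lemma}

\begin{proof}
Such a prime is odd, so $p=2nk+1$ with $k\ge1$. Write $Q=pu$. Since $Q=2n(n+2)+(n-27)$ and $0<Q<(2n+1)(n+2)$, we have
\begin{equation}
\label{eu}
u\equiv n-27\mod 2n,\qquad 0<u<n+2.
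\end{equation}
If $n>27$, then $u=n-27$, and the equation $Q=pu$ becomes $k(n-27)=n+2$. This is impossible, the left-hand side being even and the right-hand side odd. For odd $n$ with $5\le n\le27$, the only solutions of~(\ref{eu}) are $(n,u)=(7,8)$, $(11,6)$ and $(13,12)$. The corresponding values of $Q/u$ are $106/8$, $45$ and $376/12$, and none of them is a prime.\qed
\end{proof}

\paragraph{Proof of Proposition~\ref{pcong}}
Define integers $A_j$, for $j\in\Z/n\Z$, by
$$
(X-1)^{2n}\equiv\sum_{j=0}^{n-1}A_jX^j\mod X^n-1.
$$
Fourier inversion gives $nA_j=\sum_i(\xi^i-1)^{2n}\xi^{-ij}$. By~(\ref{econg}) we have $(\xi^{2i}-1)^{2n}\equiv(\xi^i-1)^{2n}\bmod p^\kappa$ for all~$i$. Replacing $i$ by $2i$ in the sum, we find $A_j\equiv A_{2j}$. In particular,
\begin{equation}
\label{eaaa}
A_1\equiv A_2\equiv A_4\mod p^\kappa.
\end{equation}
On the other hand, as $n$ is odd, the binomial theorem gives
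$$
A_j=(-1)^j\left(\binom{2n}{j}-\binom{2n}{n+j}\right)\qquad(1\le j\le n-1).
$$
This applies to $j=1,2,4$ because $n\ge5$. Write $B_j=\binom{2n+1}{j}$. By Pascal's rule, (\ref{eaaa}) amounts to
\begin{equation}
\label{ebbb}
B_2\equiv B_{n+2},\qquad B_3-B_4\equiv B_{n+3}-B_{n+4}\mod p^\kappa.
\end{equation}
The recurrence $(j+1)B_{j+1}=(2n+1-j)B_j$ shows that
$$
B_3-B_4=\frac{(2n-1)(3-n)}{6}\,B_2,\qquad
B_{n+3}-B_{n+4}=\frac{6(n-1)}{(n+3)(n+4)}\,B_{n+2}.
$$
Substitute this in~(\ref{ebbb}) and clear the denominators. Since $B_2=n(2n+1)$, we see that $p^\kappa$ divides
$$
n(2n+1)\bigl((2n-1)(3-n)(n+3)(n+4)-36(n-1)\bigr)=-n^2(n+1)(2n+1)(2n^2+5n-27).
$$
We have $p\ge2n+1$, so $p$ does not divide $n(n+1)$. By Lemma~\ref{lq} it does not divide the last factor either. Hence $p^\kappa$ divides $2n+1$, which gives $p=2n+1$ and $\kappa=1$.\qed

\section{Proof of Theorem~\ref{tprime}}
\label{sprime}

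We deduce the theorem from two statements, which hold for composite~$n$ as well. Both concern an integral cycle whose length~$n$ is not exceptional.

\begin{proposition}
\label{pprime}
If $m_p=1$, then $p=2n+1$ and $p^2\nmid N_1$.
\end{proposition}

\begin{proposition}
\label{prigid}
Assume that $m_p=1$ and that $m_q=n$ for all primes $q\ne p$. Then $c=-2$, and the cycle consists of the conjugates of $\zeta_p+\zeta_p^{-1}$.
\end{proposition}

Let $n\ge5$ be prime; then $n$ is not exceptional. Suppose that an integral cycle exists. By Propositions~\ref{pcollapse} and~\ref{pprime}, the number $p=2n+1$ is prime, and it is the only prime with $m_p=1$. Every $m_q$ divides~$n$, so $m_q=n$ for $q\ne p$, and Proposition~\ref{prigid} identifies the cycle.

Conversely, let $p=2n+1$ be prime. The group $\F_p^\times/\{\pm1\}$ has prime order~$n$, and the class of~$2$ in it is non-trivial, hence a generator. So the conjugates of $\zeta_p+\zeta_p^{-1}$ form a single $n$-cycle of $z^2-2$. This proves Theorem~\ref{tprime}.

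\paragraph{Proof of Proposition~\ref{pprime}}
By Proposition~\ref{ptame} we have $p\equiv1\bmod n$, and the cycle is of type $(p,\xi)$ for some primitive $n$-th root of unity $\xi\in\Z_p$. Put $\kappa=v(N_1)\ge1$. Equations~(\ref{ewzero}) and~(\ref{eparam}) give
$$
(1+\xi^i)^n=W_i(0)\equiv W_i(s_0)=\pm1\mod p^\kappa
$$
for all $i\ne0$. Now apply Proposition~\ref{pcong}.\qed

\paragraph{Proof of Proposition~\ref{prigid}}
Let $(p,\xi)$ be the type of the cycle, and let $s_0$ and $\alpha$ be as in Proposition~\ref{pdisc}. We know that $p=2n+1$ and $v(s_0)=v(N_1)=1$.

We begin by determining~$\xi$. By~(\ref{einertia}), the field~$F$ is unramified at all primes other than~$p$. It is cyclic of degree $n=(p-1)/2$. The Kronecker--Weber theorem therefore gives $F=\Q(\theta)$, where $\theta=\zeta_p+\zeta_p^{-1}$. By Lemma~\ref{ltwo}, the shift~$\sigma$ generates the Galois group and is the Frobenius element at~$2$, so that $\sigma\theta=\theta^2-2$. Consequently the conjugates of~$\theta$ form an integral cycle of length~$n$ with parameter~$-2$. All its points are congruent to~$2$ modulo the unique prime $\gp$ above~$p$.

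The extension $F_\gp/\Q_p$ is totally ramified of degree~$n$. Hence the residue of $\sigma\pi/\pi$ is the same for all uniformizers~$\pi$ of~$F_\gp$. One uniformizer is $\theta-2$, and another is $x_0-\alpha$, whose valuation is $1/n$. Since
$$
\frac{\sigma(x_0-\alpha)}{x_0-\alpha}=x_0+\alpha\equiv\xi,\qquad
\frac{\sigma(\theta-2)}{\theta-2}=\theta+2\equiv4\mod\gp,
$$
we obtain $\xi\equiv4\bmod p$. So the cycle of~$\theta$ is also of type $(p,\xi)$. Proposition~\ref{pdisc} attaches to it an element $s_1$ of positive valuation with $C(s_1)=-2$ and $W_i(s_1)=\pm1$ for all $i\ne0$.

Next we show that $s_0=s_1$. By Proposition~\ref{pcong}, the congruences~(\ref{econg}) cannot all hold with $\kappa=2$. Hence there is an index~$i$ with $W_i(0)\not\equiv\pm1\bmod p^2$. As $v(s_0)=1$, we have
$$
\pm1=W_i(s_0)\equiv W_i(0)+W_i'(0)s_0\mod p^2.
$$
It follows that $W_i'(0)\in\Z_p$ is a unit. The difference $W_i(s_0)-W_i(s_1)$ is therefore the product of $s_0-s_1$ and a unit. But $W_i(s_0)$ and $W_i(s_1)$ both belong to $\{\pm1\}$, and both have the same residue as $W_i(0)$. Since $p$ is odd, they are equal. Thus $s_0=s_1$, and
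$$
c=C(s_0)=C(s_1)=-2.
$$

It remains to identify the cycle. We now have $\alpha=2$, and the equality $s_0=s_1$ reads $y(x_0-2)^n=y(\theta-2)^n$, with $y$ as in Section~\ref{sdisc}. So for some~$k$,
$$
y(x_0-2)=\xi^ky(\theta-2)=y\bigl(f^k(\theta)-2\bigr).
$$
The series $y$ is invertible under composition over~$\Z_p$, whence $x_0=f^k(\theta)$.\qed

\bigskip

The theorem can be restated as a lower bound for the degree of a periodic point.

\begin{corollary}
Let $c\ne-2$ be an integer and $n\ge5$ a prime. Then every point of exact period~$n$ for $z^2+c$ has degree at least $2n$ over~$\Q$.
\end{corollary}

\begin{proof}
Let $\varphi$ be a Frobenius element at a prime above~$2$ in the splitting field of $f^n(z)-z$. We have $f^2(z)\equiv z^4\bmod2$, and the roots of $f^n(z)-z$ are distinct modulo this prime. Hence $\varphi^2$ acts on these roots as~$f^2$. Since $n$ is odd, the Galois orbit of a point of period~$n$ is a union of $n$-cycles. By Theorem~\ref{tprime} it contains at least two of them.\qed
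\end{proof}

\section{Proof of Theorem~\ref{todd}}

Consider an integral cycle whose length~$n$ is not exceptional. By Propositions~\ref{pcollapse} and~\ref{pprime}, the number $p=2n+1$ is prime, and it is the only prime with $m_p=1$. This is the first assertion of the theorem. The second follows from Proposition~\ref{prigid} once we have proved the following.

\begin{proposition}
\label{pother}
If there is a prime~$q$ with $1<m_q<n$, then $n\le4050$.
\end{proposition}

Let $\chi$ be the Legendre symbol modulo~$p$. We use Weil's estimate \cite[Theorem~5.41]{LN97}: for a square-free polynomial $P\in\F_p[u]$ of degree $d\ge1$,
$$
\Bigl|\sum_{u\in\F_p}\chi(P(u))\Bigr|\le(d-1)p^{1/2}.
$$

\begin{lemma}
\label{lweil}
Let $T$ be a coset of a subgroup of $\F_p^\times$, and let $\rho\in\F_p^\times$ be different from~$1$. Then
$$
\Bigl|\sum_{t\in T}\chi\bigl((t-1)(\rho t-1)\bigr)\Bigr|\le2p^{1/2}.
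$$
\end{lemma}

\begin{proof}
Let $k$ be the index of the subgroup, and choose $b\in T$. The sum equals $k^{-1}\sum_{u\ne0}\chi(P(u))$, where $P(u)=(bu^k-1)(\rho bu^k-1)$. This polynomial is square-free of degree~$2k$. So the absolute value of the sum is at most $k^{-1}\bigl((2k-1)p^{1/2}+1\bigr)$.\qed
\end{proof}

\paragraph{Proof of Proposition~\ref{pother}}
The prime~$q$ is odd by Lemma~\ref{ltwo}. Choose primes $\ell\mid n/m_q$ and $\ell'\mid m_q$, and put $h=n/\ell$, which is a multiple of~$m_q$. Define
$$
J=\bigl\{i\in\Z/n\Z:\ i\not\equiv0\bmod\ell,\quad i\not\equiv-h\bmod\ell,\quad i\not\equiv0\bmod\ell'\bigr\}.
$$
If $\ell\ne\ell'$, then $|J|\ge n(1-2/\ell)(1-1/\ell')$. If $\ell=\ell'$, then $|J|\ge n(1-2/\ell)$. In both cases $|J|\ge4n/15$.

Let $i\in J$. Both $i$ and $i+h$ are prime to~$\ell$, and they are congruent modulo the prime-to-$\ell$ part of~$n$. Hence $\gcd(i,n)=\gcd(i+h,n)$. Also $i+h\equiv i\not\equiv0\bmod m_q$. By Lemma~\ref{lunits},
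\begin{equation}
\label{eperiod}
N_{i+h}=N_i\qquad(i\in J).
\end{equation}

Let $(p,\xi)$ be the type of the cycle, and let $\rho\ne1$ be the residue of~$\xi^h$. From~(\ref{evi}), (\ref{eni}) and~(\ref{eperiod}) we get $(\xi^{i+h}-1)^n\equiv(\xi^i-1)^n\not\equiv0\bmod p$ for $i\in J$. Since $n=(p-1)/2$, Euler's criterion turns this into
$$
\sum_{i\in J}\chi\bigl((\xi^i-1)(\rho\xi^i-1)\bigr)=|J|.
$$
By inclusion and exclusion, the indicator function of~$J$ is a sum, with signs, of at most six indicator functions of cosets of subgroups of $\Z/n\Z$. The map $i\mapsto\xi^i\bmod p$ carries each of these cosets bijectively onto a coset in~$\F_p^\times$. Lemma~\ref{lweil} now gives
$$
\frac{4n}{15}\le12(2n+1)^{1/2}.
$$
Equivalently, $n^2\le4050n+2025$, and so $n\le4050$. Proposition~\ref{pother} and Theorem~\ref{todd} follow.\qed

\end{document}
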